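\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\Gamma_-}
\newcommand{\Gp}{\Gamma_+}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ee}{\mathsf e}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\at}{a_{\rm tan}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Steady 3D Navier--Stokes flows with inflow and outflow]{The three dimensional steady Navier--Stokes equations with inflow and outflow: large fluxes and the inviscid limit}
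\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady viscous flows that enter a three dimensional domain through one boundary component and leave it through the other, with the whole velocity prescribed on both. Near a nondegenerate inviscid flow, and without any symmetry, we prove that solutions exist at arbitrarily large Reynolds number. Up to an explicit boundary layer, they converge to a steady Euler flow with Grad--Rubin boundary conditions. It follows that Leray's flux problem is solvable for an open cone of boundary data with nonzero flux. In a spherical shell, a single cone works for every viscosity. The proof rests on a nonlocal equation for the vorticity on the inflow boundary, and on the transpose of that equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and prior results}

A fluid that is pumped into a container through one porous wall and drained through another is one of the simplest open systems in hydrodynamics. Its steady states solve the Navier--Stokes system
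\begin{equation}\label{NS}
\left\{\begin{array}{ll}
u\cdot\nabla u-\nu\Delta u+\nabla p=0 &\text{in }\Omega,\\
\dv u=0&\text{in }\Omega,\\
u=a&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $u$ is the velocity, $p$ the pressure and $\nu>0$ the viscosity. In this paper $\Omega$ is either a smooth bounded domain of $\R^3$ or the slab $\T^2\times(0,L)$. Its boundary has two connected components, the inlet $\Gm$ and the outlet $\Gp$. With $n$ the outer normal, the datum $a$ is always assumed to satisfy the necessary condition
\begin{equation}\label{flux}
\int_{\partial\Omega}a\cdot n=0 .
\end{equation}
Two old questions about \eqref{NS} are whether it has a solution, and what the solutions do as $\nu\to0$. Both are discussed in Yudovich's list of problems \cite{Yud}.

The first question is Leray's problem. Leray \cite{Ler} found solutions when the flux through each component of $\partial\Omega$ vanishes. Korobkov, Pileckas and Russo \cite{KPR} removed this restriction for planar and for axisymmetric flows. For general flows in three dimensions the problem is open, as far as we know. Solutions exist if the fluxes are small compared with $\nu$, cf.\ \cite{Gal,KY}, but the extension lemma behind these results fails for large fluxes, even in a spherical shell \cite{Tak}. The closest result for large fluxes is due to Fujita and Morimoto \cite{FM}. If $U_0$ is a harmonic gradient and $F/\nu$ avoids a discrete, possibly infinite, set, they solve \eqref{NS} for $a$ near $FU_0$. The size of the neighbourhood depends on $F/\nu$ in an uncontrolled way. Their theorem therefore does not show that a fixed perturbation of $U_0$ admits solutions for all small $\nu$.

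For the second question, the expected limit is a steady Euler flow that keeps all the data at the inlet and only the normal component at the outlet:
\begin{equation}\label{GR}
\left\{\begin{array}{ll}
U\cdot\nabla U+\nabla P=0,\quad \dv U=0&\text{in }\Omega,\\
U=a&\text{on }\Gm,\\
U\cdot n=a\cdot n&\text{on }\Gp.
\end{array}\right.
\end{equation}
This is one of the problems that Grad and Rubin \cite{GR} proposed for the equivalent magneto-hydrostatic equations. Alonso-Or\'an, S\'anchez-Sim\'on del Pino and Vel\'azquez \cite{ASV} solved it in the slab for data near a uniform flow, after the planar case was treated in \cite{AV}. In Alber's vorticity transport method \cite{Alb}, the vorticity at the inlet is a datum. The key idea of \cite{ASV,AV} is to regard it as an unknown, and to determine it from a nonlocal equation on $\Gm$ that is inverted by a Neumann series.

The inviscid limit with inflow and outflow is well understood for the time dependent equations, on the interval of existence of a smooth Euler flow. See Temam and Wang \cite{TW}, Gie, Hamouda and Temam \cite{GHT}, the recent works \cite{MWW,YMMV}, and the expansions in \cite{Ili}. Those proofs use Gr\"onwall's inequality, which has no steady counterpart. The steady results that we know of concern other settings: planar flows with slip conditions \cite{Muc}, planar Prandtl layers \cite{GM,GI}, the selection of planar limits \cite{GXX}, periodic channels with friction \cite{CWW}, and an explicit suction profile \cite{DSW}. We are not aware of a proof of the steady limit from \eqref{NS} to \eqref{GR} for any open set of three dimensional data.

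The purpose of this article is to give such a proof, and to deduce existence for arbitrarily large fluxes. The viscous problem is not considered in \cite{ASV}, but the nonlocal equation introduced there turns out to control it.

\subsection{Notation}
\subsubsection*{Functional spaces}
We fix $\alpha\in(0,1)$. The norm of $C^{k,\alpha}$ is written $\|\cdot\|_{k,\alpha}$, and that of $L^2$ is written $\|\cdot\|$. The space $C^{k,\alpha}_0(\Gm)$ consists of the functions with zero mean. We let $\V$ be the space of divergence free fields in $H^1_0(\Omega)$, and $\mathcal H$ its closure in $L^2$. Fields in $\mathcal H$ are orthogonal to gradients. For $v\in H_0^1(\Omega)$ we set
\[
\|v\|_\nu=\|v\|+\nu^{1/2}\|\nabla v\| .
\]
\subsubsection*{Geometrical setting}
The distance to $\partial\Omega$ is $d$, and $\at$ is the tangential part of $a$. We fix disjoint thin collars of $\Gm$ and $\Gp$. Functions on $\Gamma_\pm$, including $n$, are extended to the collars as constants along the normals, so that $\nabla d=-n$ there. We let $\chi_\pm$ be a smooth function of $d$ with values in $[0,1]$, supported in the collar of $\Gamma_\pm$ and equal to $1$ near $\Gamma_\pm$.
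\subsubsection*{Constants}
The positive constants $c,C$ may change from line to line and never depend on $\nu$. We abbreviate $\ee=e^{-cd/\nu}$.

\subsection{The main results: novelties and strategy of the proof}
The linearization of \eqref{GR} at $U$, with zero data, is
\begin{equation}\label{LGR}
U\cdot\nabla v+v\cdot\nabla U+\nabla p=0,\qquad \dv v=0,\qquad v|_{\Gm}=0,\qquad v\cdot n|_{\Gp}=0 .
\end{equation}

\begin{definition}\label{def:nd}
A \emph{through-flow} is a steady Euler flow $U\in C^{2,\alpha}(\Ob)$ such that $\pm U\cdot n>0$ on $\Gamma_\pm$, and $U\cdot\nabla\vartheta>0$ in $\Ob$ for some smooth function $\vartheta$. It is \emph{nondegenerate} if \eqref{LGR} has no nonzero weak solution. That is, $v=0$ is the only element of $\mathcal H$ with
\begin{equation}\label{weak}
\int_\Omega (v\cdot\nabla U)\cdot\varphi-v\cdot(U\cdot\nabla\varphi)=0
\end{equation}
for all divergence free $\varphi\in C^2(\Ob)$ such that $\varphi=0$ on $\Gp$ and $\varphi\cdot n=0$ on $\Gm$.
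\end{definition}

Given a solution $U$ of \eqref{GR}, we define the suction $\lambda$ and the slip $s$ on $\Gp$, and the boundary layer $b_0$, by
\begin{equation}\label{b0}
\lambda=a\cdot n,\qquad s=a-U,\qquad b_0=\chi_+\,s\,e^{-\lambda d/\nu}.
\end{equation}

\begin{theorem}[Inviscid limit]\label{thm:limit}
Let $U_*$ be a nondegenerate through-flow, $\theta\in(0,1)$ and $M>0$. There are $\varepsilon,\nu_0,C>0$ with the following property. Let $a\in C^{2,\alpha}(\partial\Omega)$, and let $U\in C^{2,\alpha}(\Ob)$ be a solution of \eqref{GR} such that
\begin{equation}\label{hyp}
\|U-U_*\|_{C^1}\le\varepsilon,\qquad \|U\|_{C^2}+\|a\|_{C^2}\le M,\qquad |s|\le2\theta\lambda\ \text{ on }\Gp .
\end{equation}
Then for every $\nu\in(0,\nu_0]$ problem \eqref{NS} has a solution $u^\nu\in C^{2,\alpha}(\Ob)$ satisfying
\begin{equation}\label{rate}
\|u^\nu-U-b_0\|+\nu^{1/2}\|\nabla(u^\nu-U-b_0)\|\le C\nu .
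\end{equation}
In particular,
\begin{equation}\label{diss}
\|u^\nu-U\|\le C\nu^{1/2},\qquad \Big|\nu\int_\Omega|\nabla u^\nu|^2-\frac12\int_{\Gp}\lambda|s|^2\Big|\le C\nu .
\end{equation}
\end{theorem}

If $s\not\equiv0$, the rate $\nu^{1/2}$ is exact, because $\|b_0\|\ge c\nu^{1/2}$, and the dissipation has a positive limit.

We next give hypotheses on the domain and the data alone. Let $\Phi$ be the harmonic function equal to $0$ on $\Gm$ and to $1$ on $\Gp$, and let $U_0=\nabla\Phi$. This field solves the Navier--Stokes equations for every $\nu\ge0$, and it carries a nonzero flux.

\begin{definition}
We call $\Omega$ a \emph{shell} if $U_0\ne0$ in $\Ob$. A shell is \emph{regular} if $v=0$ is the only $C^{2,\alpha}$ solution of \eqref{LGR} with $U=U_0$.
\end{definition}

For example, the region between two nested surfaces that are strictly star-shaped about the origin is a shell. Indeed, $x\cdot\nabla\Phi$ is harmonic and has a strict sign on the boundary.

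\begin{theorem}[Large fluxes]\label{thm:cone}
Let $\Omega$ be a regular shell, $\theta\in(0,1)$ and $M>0$. There are $\delta,R_0>0$ with the following property. Let $F>0$, and let $a$ satisfy \eqref{flux}, $\|a\|_{2,\alpha}\le MF$, and
\begin{equation}\label{cone}
\|a-FU_0\|_{C^{2,\alpha}(\Gm)}+\|(a-FU_0)\cdot n\|_{C^{2,\alpha}(\Gp)}\le\delta F,\qquad |\at|\le2\theta\,a\cdot n\ \text{ on }\Gp .
\end{equation}
Then \eqref{GR} has a solution $U\in C^{2,\alpha}(\Ob)$, and \eqref{NS} has a solution $u^\nu$ whenever $F/\nu\ge R_0$. Moreover, $u^\nu/F$ and $U/F$ satisfy \eqref{rate} and \eqref{diss}, with datum $a/F$ and viscosity $\nu/F$.
\end{theorem}

\begin{theorem}[All Reynolds numbers]\label{thm:all}
Let $\Omega$ be a regular shell. There is a finite set $\mathcal E\subset(0,\infty)$ with the following property. For each closed set $J\subset[0,\infty)\setminus\mathcal E$ there is $\delta>0$ such that \eqref{NS} has a solution whenever
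\[
F>0,\qquad F/\nu\in J,\qquad \|a-FU_0\|_{C^{2,\alpha}(\partial\Omega)}\le\delta F .
\]
If $\Omega=\{r_1<|x|<r_2\}$, with either sphere as inlet, then $\mathcal E=\emptyset$. In that case one $\delta$ works for all $F$ and $\nu$.
\end{theorem}

Regular shells are plentiful.

\begin{theorem}\label{thm:reg}
\begin{enumerate}
\item[(i)] The slab and all spherical shells, with either sphere as inlet, are regular.
\item[(ii)] Let $\Omega$ be any shell, and let $\Omega_\beta=\{\Phi<\beta\}$. Then $\Omega_\beta$ is regular for all small $\beta>0$, and for all $\beta$ outside a discrete subset of $(0,1)$.
\end{enumerate}
\end{theorem}

Thus every shell is a limit of regular ones. By Hopf's lemma and (ii), every closed connected smooth surface in $\R^3$ is the inlet of a regular shell. In the slab, Theorem \ref{thm:limit} shows that the small solutions of \cite{ASV} are inviscid limits.

\begin{remark}
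We do not solve Leray's problem for arbitrary data, and we make no uniqueness claim for $u^\nu$. Theorem \ref{thm:limit} puts no bound on the vorticity of $U_*$, but we verify nondegeneracy only for $U_*=U_0$. The limits $U$ in Theorem \ref{thm:cone} are in general rotational.
\end{remark}

\subsubsection*{Novelties and strategy of the proof}
Following \cite{ASV}, we take the inlet vorticity as the unknown. We encode it in the value $h$ of the Bernoulli function on $\Gm$, by means of Weber's classical representation of the velocity. This gives one scalar nonlocal equation, $T[u]h=\text{data}$. We use this equation twice.

First, it produces the Euler flow. This step adapts \cite{ASV} to curved domains. The symbol estimates of that paper are replaced by a change to Lagrangian variables, in the manner of Ebin and Marsden \cite{EM}.

Second, we solve the \emph{transposed} equation. Its solutions generate enough test functions in \eqref{weak} to exclude every $L^2$ solution of \eqref{LGR}. This is the information that the viscous problem requires.

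The main new estimate is a bound for the inverse of the linearized Navier--Stokes operator that is uniform in $\nu$. A weight decreasing along the streamlines plays the role of Gr\"onwall's inequality. The weight breaks the divergence constraint, and we show that restoring the constraint costs only a compact term. Nondegeneracy then removes this term. The estimate tolerates an additional drift of size $\nu^{3/4}$, while the leading order approximation has an error of size $\nu$. Hence no higher order expansion is needed. The exponential corrector and its treatment by Hardy's inequality come from \cite{TW,GHT}, and the cut-off at distance $\nu$ from the wall goes back to Kato \cite{Kat}.

\subsection{Plan of the paper}
Section \ref{sec:pre} collects the auxiliary results. In Section \ref{sec:lin} we study the linearized equation for the inlet vorticity and its transpose. In Section \ref{sec:nl} we solve the nonlinear inviscid problem. Section \ref{sec:est} contains the estimates uniform in the viscosity. Theorems \ref{thm:limit}, \ref{thm:cone} and \ref{thm:all} are proved in Section \ref{sec:fix}, and Theorem \ref{thm:reg} in Appendix \ref{app}.

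\section{Preliminaries: functional setting and auxiliary results}\label{sec:pre}

\subsection{Inequalities near the boundary}
For $v\in H_0^1(\Omega)$ we have Hardy's inequality $\|v/d\|\le C\|\nabla v\|$ and Ladyzhenskaya's inequality $\|v\|_{L^4}\le C\|v\|^{1/4}\|\nabla v\|^{3/4}$. Since $\|d\,\ee\|\le C\nu^{3/2}$ and $d\,\ee\le C\nu$, they imply
\begin{equation}\label{hardy}
\int_\Omega\ee|v|\le C\nu\|v\|_\nu,\qquad \|\ee v\|\le C\nu^{1/2}\|v\|_\nu,\qquad \|v\|_{L^4}\le C\nu^{-3/8}\|v\|_\nu .
\end{equation}
Let $S=\{d<2\nu\}$, with $\nu$ small. Integration along the normals gives, for $f\in H^1(\Omega)$,
\begin{equation}\label{strip}
\|f\|_{L^2(S)}^2\le C\nu\|f\|\,\|f\|_{H^1},\qquad\text{and}\qquad \|f\|_{L^2(S)}\le C\nu\|\nabla f\|_{L^2(S)}\ \text{ if }f|_{\partial\Omega}=0 .
\end{equation}
We also use Bogovskii's theorem \cite[Chapter III]{Gal}: every $g\in L^2(\Omega)$ with zero mean is the divergence of some $\rho\in H^1_0(\Omega)$ with $\|\rho\|_{H^1}\le C\|g\|$.

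\subsection{H\"older estimates for the div-curl system and the streamlines}
In this subsection $\Omega$ is a shell. The flow of $U_0/|U_0|^2$ identifies $\Ob$ with $\Gm\times[0,1]$, the second coordinate being $\Phi$.

\begin{lemma}\label{lem:dc}
Let $W\in C^{1,\alpha}(\Ob)$, and assume that the norms on the right of \eqref{dc} are finite. Then $W\in C^{2,\alpha}(\Ob)$ and
\begin{equation}\label{dc}
\|W\|_{2,\alpha}\le C\big(\|\curl W\|_{1,\alpha}+\|\dv W\|_{1,\alpha}+\|W\times n\|_{C^{2,\alpha}(\Gm)}+\|W\cdot n\|_{C^{2,\alpha}(\Gp)}\big).
\end{equation}
\end{lemma}
\begin{proof}
With $C\|W\|_{L^\infty}$ added on the right, this is the classical Schauder theory of the div-curl system, applied near each boundary component \cite{ADN,BW,Mor}. By compactness, the extra term can be dropped provided that $W=0$ whenever the four data vanish. Assume that they do. Every loop is homotopic to a loop in $\Gm$, so $W$ has no periods. Thus $W=\nabla f$, where $f$ is harmonic, constant on $\Gm$, and has $\partial_nf=0$ on $\Gp$. Hence $W=0$.
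\end{proof}

If $u$ is close to $U_0$, then $u\cdot\nabla\Phi>0$. Each $x\in\Ob$ is then reached by the streamline of $u$ issuing from a point $X(x)\in\Gm$, after a time $\tau(x)$. Thus
\begin{equation}\label{Xtau}
u\cdot\nabla X=0,\qquad u\cdot\nabla\tau=1,\qquad X|_{\Gm}=\mathrm{id},\qquad\tau|_{\Gm}=0 .
\end{equation}
For $u=U_0$ these functions are smooth, and we call them $X_0$ and $\tau_0$.

\begin{lemma}\label{lem:eta}
If $\|u-U_0\|_{2,\alpha}$ is small, there is a $C^{2,\alpha}$ diffeomorphism $\eta$ of $\Ob$, equal to the identity on $\Gm$, such that
\[
X\circ\eta=X_0,\qquad \|\eta-\mathrm{id}\|_{2,\alpha}+\|\tau\circ\eta-\tau_0\|_{2,\alpha}\le C\|u-U_0\|_{2,\alpha}.
\]
\end{lemma}
\begin{proof}
In the coordinates $(\sigma,t)\in\Gm\times[0,1]$ we have $u/(u\cdot\nabla\Phi)=\partial_t+Z_t$. Here $Z_t$ is a vector field on $\Gm$, and $\|Z\|_{2,\alpha}\le C\|u-U_0\|_{2,\alpha}$. Let $\eta(\sigma,t)=(\eta_t(\sigma),t)$, where $\eta_t$ is the flow of $Z_t$. The bound for $\eta$ follows from Gr\"onwall's inequality, applied to its derivatives and their H\"older quotients. The bound for $\tau$ follows from
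\[
\tau(\eta(\sigma,t))=\int_0^t\frac{dt'}{(u\cdot\nabla\Phi)(\eta(\sigma,t'))}
\]
and the smoothness of $U_0$.
\end{proof}

\subsection{The boundary layer corrector}
The next lemma will be used at the outlet for the solution, and at the inlet for the test functions.

\begin{lemma}\label{lem:bl}
Let $\Gamma$ be one of $\Gamma_\pm$, with cut-off $\chi$. Let $Y\in C^1(\Ob)$ satisfy $\lambda:=Y\cdot n\ge\lambda_0>0$ on $\Gamma$, and let $s$ be a tangent field on $\Gamma$. Assume that $\|Y\|_{C^1}+\|\lambda\|_{C^2}+\|s\|_{C^2}\le M$, and put $b_0=\chi se^{-\lambda d/\nu}$.

Then there is a divergence free field $b=b_0+r\in C^1(\Ob)$, supported in the collar of $\Gamma$ and equal to $s$ on $\Gamma$, such that
\begin{equation}\label{blp}
|r|\le C\nu,\qquad |\nabla r|+|b|+|b\cdot\nabla b|\le C(\nu+\ee),\qquad|\nabla b|\le C(\nu+\ee/\nu),
\end{equation}
and
\begin{equation}\label{blw}
\Big|\int_\Omega\nu\nabla b:\nabla\varphi+(Y\cdot\nabla b)\cdot\varphi\Big|\le C\nu\|\varphi\|_\nu\qquad\text{for all }\varphi\in H^1_0(\Omega).
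\end{equation}
The constants depend only on $\Omega$, $\lambda_0$ and $M$.
\end{lemma}
\begin{proof}
Set $E=e^{-\lambda d/\nu}$, $f=\nu(1-E)/\lambda$ and $b=\curl(f\chi\,n\times s)$. We have $\nabla f=-En+f_\lambda\nabla\lambda$, with $f_\lambda=(dE-f)/\lambda$. Therefore $b=b_0+r$, where
\[
r=f\curl(\chi\,n\times s)+\chi f_\lambda\nabla\lambda\times(n\times s).
\]
Both $f$ and $f_\lambda$ vanish on $\Gamma$, are $O(\nu)$, and have gradients $O(\nu+\ee)$. This gives $b|_\Gamma=s$ and the bounds for $r$, $\nabla r$, $b$ and $\nabla b$. Since $s\cdot\nabla d=0$, we have $b_0\cdot\nabla b_0=O(\ee)$, and the bound for $b\cdot\nabla b$ follows.

Next, $Y\cdot\nabla d=-\lambda+O(d)$. Hence both $Y\cdot\nabla E$ and $\nu\Delta E$ are equal to $\lambda^2E/\nu+O(\ee)$, and
\[
|Y\cdot\nabla b_0-\nu\Delta b_0|\le C\ee .
\]
After an integration by parts, \eqref{hardy} bounds the contribution of $b_0$ to \eqref{blw}. The contribution of $r$ is at most
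\[
\nu\|\nabla r\|\|\nabla\varphi\|+C\int_\Omega(\nu+\ee)|\varphi|\le C\nu\|\varphi\|_\nu,
\]
because $\|\nabla r\|\le C\nu^{1/2}$.
\end{proof}

\section{The linearized problem}\label{sec:lin}

In this section $\Omega$ is a shell, and we write $U=U_0$ and $\tau=\tau_0$. On $\Gm$, both $U$ and $\nabla\tau$ are normal, and $\nabla\tau=n/(U\cdot n)$.

\subsection{The equation for the inlet vorticity}
Given $h\in C^{2,\alpha}(\Gm)$, let $H=h\circ X_0$ and
\begin{equation}\label{W0}
W_0[h]=H\nabla\tau+\nabla\Pi .
\end{equation}
Here $\Pi\in C^{3,\alpha}(\Ob)$ solves the mixed problem
\[
\Delta\Pi=-\dv(H\nabla\tau),\qquad\Pi|_{\Gm}=0,\qquad \partial_n\Pi|_{\Gp}=-H\partial_n\tau .
\]
The field $W_0[h]$ is divergence free, normal on $\Gm$, and tangent on $\Gp$. Its vorticity is $\nabla H\times\nabla\tau$, so choosing $h$ amounts to choosing the vorticity at the inlet. By \eqref{Xtau},
\[
\curl W_0[h]\times U+\nabla H=0 .
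\]
Since $\curl U=0$, this is the momentum equation in \eqref{LGR}, with $p=H-U\cdot W_0[h]$. The only boundary condition that remains is the vanishing of
\[
T_0h:=W_0[h]\cdot n|_{\Gm}.
\]
The function $T_0h$ has zero mean by the divergence theorem, and $T_01=0$ by Lemma \ref{lem:dc}.

\begin{proposition}\label{prop:T0}
The operator $T_0$ is Fredholm of index zero on $C^{2,\alpha}(\Gm)$. The shell is regular if and only if $\ker T_0$ consists of the constants. In that case $T_0$ is an isomorphism of $C_0^{2,\alpha}(\Gm)$.
\end{proposition}
\begin{proof}
Let $Q=U\cdot\nabla\Pi$, so that $T_0h=(h+Q)/(U\cdot n)$ on $\Gm$. We show that $Q$ is one derivative smoother than $h$ near $\Gm$. Write $[U,Z]=U\cdot\nabla Z-Z\cdot\nabla U$. Using $U\cdot\nabla H=0$ and $\Delta U=0$, we get
\[
\Delta Q=-[U,\nabla\tau]\cdot\nabla H-H\,U\cdot\nabla\Delta\tau+2\nabla U:\nabla^2\Pi\in C^{1,\alpha}.
\]
On $\Gm$ we have $\Pi=0$ and $\nabla\tau\cdot\nabla H=0$. Hence $\nabla^2\Pi(n,n)=-H\Delta\tau-(\dv n)\partial_n\Pi$ there, and
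\[
\partial_nQ=\partial_nU\cdot\nabla\Pi+(U\cdot n)\nabla^2\Pi(n,n)\in C^{2,\alpha}(\Gm).
\]
The local Schauder estimate for the Neumann problem gives $\|Q\|_{C^{3,\alpha}(\Gm)}\le C\|h\|_{2,\alpha}$. Thus $h\mapsto Q|_{\Gm}$ is compact, which proves the first claim.

If $T_0h=0$, then $W_0[h]$ solves \eqref{LGR}. In a regular shell it vanishes, so $\nabla H=0$. Conversely, let $v\in C^{2,\alpha}$ solve \eqref{LGR}, and put $H=p+U\cdot v$. Then $\curl v\times U+\nabla H=0$, so $H=h\circ X_0$ for some $h\in C^{2,\alpha}$. The field $\curl v-\nabla H\times\nabla\tau$ is parallel to $U$ and divergence free. It therefore equals $kU$, with $k$ constant along streamlines. Its normal component vanishes on $\Gm$, so $k=0$. By Lemma \ref{lem:dc}, $v=W_0[h]$, and then $T_0h=0$. If $\ker T_0$ consists of the constants, we conclude that $v=0$.

Finally, in a regular shell the range of $T_0$ has codimension one and lies in $C_0^{2,\alpha}$. Hence it equals $C_0^{2,\alpha}$.
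\end{proof}

\subsection{The transposed equation}
For a function $\psi$ on $\Gm$, let $\Psi$ be the harmonic function with $\Psi=\psi$ on $\Gm$ and $\partial_n\Psi=0$ on $\Gp$. Since $\int_\Omega\nabla\Pi\cdot\nabla\Psi=0$, we have
\begin{equation}\label{dual}
\int_{\Gm}\psi\,T_0h=\int_\Omega W_0[h]\cdot\nabla\Psi=\int_\Omega H\,\nabla\tau\cdot\nabla\Psi .
\end{equation}
Let $x(t,\sigma)$, $0\le t\le t_+(\sigma)$, be the streamline issuing from $\sigma\in\Gm$. For a function $g$ on $\Omega$ we set
\[
Ig(\sigma)=|U(\sigma)|\int_0^{t_+(\sigma)}g(x(t,\sigma))\,dt .
\]
Since $\dv U=0$, we have $\int_\Omega Hg=\int_{\Gm}h\,Ig$. By \eqref{dual}, the transpose of $T_0$ is $T_0^t\psi=I(\nabla\tau\cdot\nabla\Psi)$.

\begin{proposition}\label{prop:nd}
In a regular shell, $U_0$ is a nondegenerate through-flow.
\end{proposition}
\begin{proof}
It is a through-flow, with $\vartheta=\Phi$.

\emph{Step 1: $T_0^t$ maps $C^{3,\alpha}(\Gm)$ onto $C_0^{3,\alpha}(\Gm)$.} Write $\nabla\tau=U/|U|^2+Z$, where $Z$ is smooth and vanishes on $\Gm$. An integration by parts in $t$ gives
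\[
T_0^t\psi=-\frac{\psi}{|U|}+|U(\sigma)|\,\frac{\Psi}{|U|^2}\big(x(t_+(\sigma),\sigma)\big)+I\big(Z\cdot\nabla\Psi-\Psi\,U\cdot\nabla|U|^{-2}\big).
\]
Let $d_-$ be the distance to $\Gm$. We have $\|\Psi\|_{3,\alpha}\le C\|\psi\|_{3,\alpha}$. Interior estimates for harmonic functions, and Neumann estimates near $\Gp$, then give
\[
|\nabla^{3+j}\Psi|\le Cd_-^{\alpha-j}\|\psi\|_{3,\alpha},\qquad j=1,2 .
\]
Since $|Z|\le Cd_-$, the derivatives of order at most four of the last integrand are bounded by $Cd_-^{\alpha-1}\|\psi\|_{3,\alpha}$. This is integrable in $t$. So the last two terms define a bounded operator from $C^{3,\alpha}$ to $C^4$, and $T_0^t$ is Fredholm of index zero on $C^{3,\alpha}(\Gm)$.

An element of $\ker T_0^t$ is orthogonal to the range of $T_0$, so it is constant by Proposition \ref{prop:T0}. The range of $T^t_0$ lies in $C^{3,\alpha}_0$, because $T_01=0$. The claim follows by comparing codimensions.

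\emph{Step 2: construction of test functions.} Let $f\in C_c^\infty(\Omega)$ be divergence free. The function $I(f\cdot\nabla\tau)$ has zero mean. By Step 1 there is $\psi\in C^{3,\alpha}$ such that
\begin{equation}\label{psi}
I\big((\nabla\Psi-f)\cdot\nabla\tau\big)=0 .
\end{equation}
Integrating backwards along the streamlines, we find $\varphi\in C^{2}(\Ob)$ with
\[
[U,\varphi]=\nabla\Psi-f\ \text{ in }\Omega,\qquad\varphi=0\ \text{ on }\Gp .
\]
Taking the divergence gives $U\cdot\nabla\dv\varphi=0$. On $\Gp$ we have
\[
(U\cdot n)\dv\varphi=(U\cdot n)\,n\cdot\partial_n\varphi=\partial_n\Psi=0 .
\]
Hence $\dv\varphi=0$ in $\Omega$. Moreover,
\[
U\cdot\nabla(\varphi\cdot\nabla\tau)=[U,\varphi]\cdot\nabla\tau=(\nabla\Psi-f)\cdot\nabla\tau .
\]
By \eqref{psi}, $\varphi\cdot\nabla\tau=0$ on $\Gm$, which means that $\varphi\cdot n=0$ there. So $\varphi$ is admissible in \eqref{weak}.

Let $v\in\mathcal H$ satisfy \eqref{weak}. Since $\nabla U$ is symmetric, \eqref{weak} reads $\int v\cdot[U,\varphi]=0$. Therefore $\int v\cdot f=\int v\cdot\nabla\Psi=0$. The fields $f$ are dense in $\mathcal H$, so $v=0$.
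\end{proof}

\section{The non-linear inviscid problem: the equation on the inlet}\label{sec:nl}

We now run the scheme of \cite{ASV} in a regular shell. The streamlines are frozen, the equation on $\Gm$ is solved by a Neumann series, and a fixed point is taken.

\begin{proposition}\label{prop:euler}
Let $\Omega$ be a regular shell. There are $\delta_1,C_1>0$ such that, if $a$ satisfies \eqref{flux} and
\[
\delta:=\|a-U_0\|_{C^{2,\alpha}(\Gm)}+\|(a-U_0)\cdot n\|_{C^{2,\alpha}(\Gp)}\le\delta_1,
\]
then \eqref{GR} has a solution with $\|U-U_0\|_{2,\alpha}\le C_1\delta$.
\end{proposition}
\begin{proof}
Let $\varrho=\|u-U_0\|_{2,\alpha}$ be small, and let $X,\tau,\eta$ be as in Lemma \ref{lem:eta}. For $h\in C_0^{2,\alpha}(\Gm)$ put $H=h\circ X$ and
\[
W=\sum_{i=1}^3(a_{{\rm tan},i}\circ X)\nabla X_i+H\nabla\tau+\nabla\Pi .
\]
Here $\Pi\in C^{2,\alpha}$ solves the mixed problem given by the conditions $\dv W=0$, $\Pi|_{\Gm}=0$ and $W\cdot n|_{\Gp}=a\cdot n$. Then
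\begin{equation}\label{Wsys}
\left\{\begin{array}{l}
\curl W=\sum_i\nabla(a_{{\rm tan},i}\circ X)\times\nabla X_i+\nabla H\times\nabla\tau,\qquad\dv W=0,\\[2pt]
W\times n=a\times n\ \text{ on }\Gm,\qquad W\cdot n=a\cdot n\ \text{ on }\Gp .
\end{array}\right.
\end{equation}
By Lemma \ref{lem:dc}, $W$ belongs to $C^{2,\alpha}$ and is determined by \eqref{Wsys}. Split $W=W^a+W^h$, where $W^a$ corresponds to $h=0$ and $W^h$ to $a=0$. Since $U_0$ is normal on $\Gm$, we have $\|\at\|_{C^{2,\alpha}(\Gm)}\le C\delta$. Thus \eqref{dc} gives
\begin{equation}\label{Wb}
\|W^a-U_0\|_{2,\alpha}\le C\delta,\qquad\|W^h\|_{2,\alpha}\le C\|h\|_{2,\alpha}.
\end{equation}
We have $W=a$ on $\Gm$ precisely when
\begin{equation}\label{inteq}
T[u]h:=W^h\cdot n|_{\Gm}=(a-W^a)\cdot n|_{\Gm}.
\end{equation}
Both sides have zero mean, the right one by \eqref{flux}.

We claim that
\begin{equation}\label{Tpert}
\|T[u]h-T_0h\|_{2,\alpha}\le C\varrho\|h\|_{2,\alpha}.
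\end{equation}
To see this, let $\widetilde W=W^h\circ\eta$. We have $H\circ\eta=h\circ X_0$ exactly, so no derivative of $h$ is lost in the comparison. The chain rule, Lemma \ref{lem:eta} and \eqref{Wb} give
\[
\|\curl\widetilde W-\nabla(h\circ X_0)\times\nabla\tau_0\|_{1,\alpha}+\|\dv\widetilde W\|_{1,\alpha}\le C\varrho\|h\|_{2,\alpha}.
\]
On $\Gm$ we have $\widetilde W\times n=0$. On $\Gp$ we have $\widetilde W\cdot n=\widetilde W\cdot(n-n\circ\eta)$, whose $C^{2,\alpha}$ norm is at most $C\varrho\|h\|_{2,\alpha}$. Now apply \eqref{dc} to $\widetilde W-W_0[h]$. Since $\eta=\mathrm{id}$ on $\Gm$, we obtain \eqref{Tpert}.

By Proposition \ref{prop:T0} and a Neumann series, \eqref{inteq} has a unique solution $h\in C^{2,\alpha}_0$ when $\varrho$ is small, and $\|h\|_{2,\alpha}\le C\delta$. Call the resulting field $\mathcal G(u)$. By \eqref{Wb}, $\|\mathcal G(u)-U_0\|_{2,\alpha}\le C_1\delta$. So, for small $\delta_1$, $\mathcal G$ maps the set $\{\|u-U_0\|_{2,\alpha}\le C_1\delta\}$ into itself. This set is convex and compact in $C^2$.

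The map $\mathcal G$ is continuous in $C^2$ on this set. Indeed, let $u_k\to u$. Then $X_k\to X$ and $\tau_k\to\tau$ in $C^2$, and $(h_k,\mathcal G(u_k))$ is precompact in $C^2$. Every limit point solves \eqref{Wsys} and \eqref{inteq}, which determine it.

Schauder's theorem gives $U=\mathcal G(U)$. By \eqref{Xtau} and \eqref{Wsys}, $\curl U\times U=-\nabla H$. Hence $U$ solves \eqref{GR} with $P=H-|U|^2/2$.
\end{proof}

\section{A priori estimates uniform in the viscosity}\label{sec:est}

In this section $U_*$ is a nondegenerate through-flow, and $\theta,M$ are fixed. Constants may depend on them, but not on the small parameters $\varepsilon$ and $\nu$.

\begin{assumption}\label{ass}
The pair $(U,a)$ solves \eqref{GR} and satisfies \eqref{hyp}. The field $b$ is the corrector of Lemma \ref{lem:bl} on $\Gp$, with $Y=U$ and $s=a-U$. We set $V=U+b$. Finally, $z\in\V$ satisfies $\|z\|_\nu\le\varepsilon\nu^{3/4}$.
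\end{assumption}

Note that $\dv V=0$ and $V=a$ on $\partial\Omega$. For $v,\varphi\in H_0^1(\Omega)$ we define
\[
\B_z(v,\varphi)=\int_\Omega\nu\nabla v:\nabla\varphi+\big((V+z)\cdot\nabla v+v\cdot\nabla V\big)\cdot\varphi .
\]
When $v\in\V$, an integration by parts gives
\begin{equation}\label{cons}
\B_z(v,\varphi)=\int_\Omega\nu\nabla v:\nabla\varphi-v\cdot\big((V+z)\cdot\nabla\varphi\big)-V\cdot(v\cdot\nabla\varphi).
\end{equation}
By \eqref{hardy} and \eqref{blp}, we also have
\begin{equation}\label{small}
\big\||V-U_*||v|\big\|+\big\||z||v|\big\|\le C(\varepsilon+\nu^{1/2})\|v\|_\nu .
\end{equation}

\subsection{Coercivity up to a compact term}
Fix $\Lambda$ so large that $\frac\Lambda2U_*\cdot\nabla\vartheta\ge|\nabla U_*|+1$ in $\Ob$, and let $\mu=e^{-\Lambda\vartheta}$. For $v\in\mathcal H$, let $q=q[v]$ be the solution with zero mean of
\[
\Delta q=\nabla\mu\cdot v\ \text{ in }\Omega,\qquad\partial_nq=0\ \text{ on }\partial\Omega .
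\]
Since $\|q\|_{H^2}\le C\|v\|$, the map $v\mapsto\nabla q[v]$ is compact from $\mathcal H$ to $L^2$.

\begin{proposition}\label{prop:gard}
Let Assumption \ref{ass} hold, with $\varepsilon$ and $\nu$ small. For each $v\in\V$ there is $\varphi\in\V$ such that $\|\varphi\|_\nu\le C\|v\|_\nu$ and
\begin{equation}\label{gard}
c\|v\|_\nu^2\le\B_z(v,\varphi)+C\|v\|_\nu^{3/2}\|\nabla q[v]\|^{1/2}+C(\varepsilon+\nu^{1/4})\|v\|_\nu^2 .
\end{equation}
\end{proposition}
\begin{proof}
Write $N=\|v\|_\nu$ and $K=(N\|\nabla q\|)^{1/2}$, so that $\|\nabla q\|\le CK\le CN$. We take $\varphi=\mu v-\zeta$, where $\zeta$ restores the divergence constraint.

\emph{Step 1: the weighted energy.} Integrating the transport term by parts, and using \eqref{small}, we get
\begin{align*}
\B_z(v,\mu v)&\ge\nu\int\mu|\nabla v|^2+\int\mu\Big(\frac\Lambda2U_*\cdot\nabla\vartheta-|\nabla U_*|\Big)|v|^2\\
&\quad-\int\mu\,|(v\cdot\nabla b)\cdot v|-C(\varepsilon+\nu^{1/2})N^2 .
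\end{align*}
By \eqref{blp},
\[
v\cdot\nabla b=\frac\lambda\nu e^{-\lambda d/\nu}\chi_+(v\cdot n)\,s+O\big((\nu+\ee)|v|\big).
\]
The error term contributes at most $C\nu N^2$, by \eqref{hardy}. So does the main term in the region $d>\nu^{1/2}$.

In the region $d<\nu^{1/2}$ we use the coordinates $(y,d)\in\Gp\times(0,\nu^{1/2})$. There $\mu\,dx=(1+O(\nu^{1/2}))\mu(y)\,dy\,\mathrm{d}d$. Let $A_1(y)$ and $A_2(y)$ be the $L^2(0,\nu^{1/2})$ norms of the normal and the tangential part of $\partial_dv(y,\cdot)$. Since $v(y,0)=0$ and $|s|\le2\theta\lambda$,
\[
|v\cdot n|\,|v\cdot s|\le d\,|s|A_1A_2\le\theta\lambda d\,(A_1^2+A_2^2).
\]
Also $\int_0^\infty\frac{\lambda^2}{\nu}\,t\,e^{-\lambda t/\nu}dt=\nu$. Therefore
\[
\int\mu\,|(v\cdot\nabla b)\cdot v|\le\theta\nu\int\mu|\nabla v|^2+C\nu^{1/2}N^2 .
\]
As $\theta<1$, we conclude that
\begin{equation}\label{step1}
\B_z(v,\mu v)\ge cN^2-C(\varepsilon+\nu^{1/2})N^2 .
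\end{equation}

\emph{Step 2: construction of $\zeta$.} Elliptic regularity and \eqref{hardy} give
\[
\|q\|_{H^2}\le CN,\qquad\|q\|_{H^3}\le C\nu^{-1/2}N,\qquad\|\nabla q\|_{L^\infty}\le C\|v\|_{L^4}\le C\nu^{-3/8}N .
\]
By \eqref{strip}, it follows that
\begin{equation}\label{qS}
\|\nabla q\|_{L^2(S)}\le C\nu^{1/2}K,\qquad\|\nabla^2q\|_{L^2(S)}\le C\nu^{1/4}N .
\end{equation}
Let $\xi=\xi_0(d/\nu)$, where $\xi_0$ is smooth, equal to $1$ on $[0,1]$, and equal to $0$ on $[2,\infty)$. The function
\[
g=\dv(\xi\nabla q)=\xi\Delta q+\nu^{-1}\xi_0'(d/\nu)\,\nabla d\cdot\nabla q
\]
has zero mean. Since $\nabla d\cdot\nabla q$ vanishes on $\partial\Omega$, \eqref{strip} and \eqref{qS} give $\|g\|\le C\nu^{1/4}N$. Choose $\rho\in H^1_0$ with $\dv\rho=g$ and $\|\rho\|_{H^1}\le C\nu^{1/4}N$, and put
\[
\zeta=(1-\xi)\nabla q+\rho .
\]
Then $\zeta\in H^1_0$ and $\dv\zeta=\Delta q=\dv(\mu v)$. Hence $\varphi=\mu v-\zeta\in\V$. Moreover,
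\[
\nabla\zeta=\nabla^2q+G_1+G_2,\qquad G_1=\nabla\rho-\xi\nabla^2q,\qquad G_2=-\nabla\xi\otimes\nabla q .
\]
The matrix $G_2$ is supported in $S$, and \eqref{qS} shows that
\[
\|G_1\|\le C\nu^{1/4}N,\qquad\|G_2\|\le C\nu^{-1/2}K .
\]
In particular, $\|\varphi\|_\nu\le CN$.

\emph{Step 3: estimate of $\B_z(v,\zeta)$.} We use the form \eqref{cons}. The viscous term is at most $C\nu^{1/2}N^2+CNK$.

The only term that is not obviously small or compact is $2\int v\cdot(\nabla^2q\,U_*)$. Here we use the identity
\[
\nabla^2q\,U_*=\nabla(U_*\cdot\nabla q)-\sum_i\partial_iq\,\nabla U_{*,i}.
\]
Since $v$ is orthogonal to gradients, the term is bounded by $CN\|\nabla q\|\le CNK$.

By \eqref{small}, the remaining terms with $\nabla^2q$ are at most $C(\varepsilon+\nu^{1/2})N^2$. The terms with $G_1$ are at most $C\nu^{1/4}N^2$. For the terms with $G_2$, \eqref{strip} gives $\|v\|_{L^2(S)}\le C\nu^{1/2}N$ and $\|z\|_{L^2(S)}\le C\nu^{1/2}\|z\|_\nu$. Thus
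\[
\int|V||v||G_2|\le CNK,\qquad\int|z||v||G_2|\le C\|z\|_\nu N\|\nabla q\|_{L^\infty}\le C\varepsilon N^2 .
\]
Altogether, $|\B_z(v,\zeta)|\le CNK+C(\varepsilon+\nu^{1/4})N^2$. Together with \eqref{step1}, this proves \eqref{gard}.
\end{proof}

\subsection{Removal of the compact term}

\begin{proposition}\label{prop:unif}
There are $\varepsilon,\nu_0,C_0>0$ such that, under Assumption \ref{ass} and for $\nu\le\nu_0$,
\begin{equation}\label{unif}
\|v\|_\nu\le C_0\sup\big\{\B_z(v,\varphi):\varphi\in\V,\ \|\varphi\|_\nu\le1\big\}\qquad\text{for all }v\in\V .
\end{equation}
\end{proposition}
\begin{proof}
Suppose not. Then there are $\varepsilon_k,\nu_k\to0$, fields $V_k,z_k$ as in Assumption \ref{ass}, and $v_k\in\V$ with $\|v_k\|_{\nu_k}=1$, for which the supremum tends to zero. Denote the corresponding forms by $\B^k$. Along a subsequence, $v_k\rightharpoonup v$ in $\mathcal H$.

We show that $v$ satisfies \eqref{weak} with $U=U_*$. Let $\varphi$ be a test function as in Definition \ref{def:nd}. Apply Lemma \ref{lem:bl} on $\Gm$, with $Y=-U_*$, $s=-\varphi|_{\Gm}$ and $\nu=\nu_k$, and call the corrector $b_k'$. Then $\varphi_k=\varphi+b_k'$ belongs to $\V$, and $\|\varphi_k\|_{\nu_k}\le C$. Hence $\B^k(v_k,\varphi_k)\to0$.

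In \eqref{cons} we replace $V_k$ by $U_*$ and $z_k$ by $0$. The error due to $\nabla\varphi$ tends to zero by \eqref{small}. On the support of $b'_k$ we have $|V_k-U_*|\le\varepsilon_k$. So, by \eqref{blp} and \eqref{hardy}, the error due to $\nabla b_k'$ is at most
\[
C\int(\varepsilon_k+|z_k|)\,|v_k|\,(\nu_k+\ee/\nu_k)\le C\varepsilon_k+C\|z_k\|_{\nu_k}\longrightarrow0 .
\]
Integrating the last term of \eqref{cons} by parts, we arrive at
\[
\int\nu_k\nabla v_k:\nabla\varphi_k-v_k\cdot(U_*\cdot\nabla\varphi_k)+(v_k\cdot\nabla U_*)\cdot\varphi_k\longrightarrow0 .
\]
By \eqref{blw}, $b_k'$ contributes $O(\nu_k)$ to the sum of the first two terms. It contributes $O(\|b_k'\|)=O(\nu_k^{1/2})$ to the third. Finally, $\nu_k\int\nabla v_k:\nabla\varphi\to0$. In the limit we obtain \eqref{weak}.

By nondegeneracy, $v=0$. Compactness then gives $\|\nabla q[v_k]\|\to0$. The right side of \eqref{gard} therefore tends to zero, while the left side equals $c$. This is a contradiction.
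\end{proof}

\section{The fixed point argument and proof of the main theorems}\label{sec:fix}

Recall that an $H^1$ weak solution of \eqref{NS} with $a\in C^{2,\alpha}$ belongs to $C^{2,\alpha}(\Ob)$. This follows from the $L^p$ and Schauder estimates for the Stokes system \cite{ADN,Gal}. It is thus enough to find weak solutions.

\subsection{Proof of Theorem \ref{thm:limit}}
Let $\varepsilon$ be as in Proposition \ref{prop:unif}, and let $V=U+b$. The field $V+v$, with $v\in\V$, is a weak solution if and only if $\B_v(v,\varphi)=-\mathcal R(\varphi)$ for all $\varphi\in\V$, where
\[
\mathcal R(\varphi)=\int\nu\nabla V:\nabla\varphi+(V\cdot\nabla V)\cdot\varphi .
\]
Since $U\cdot\nabla U$ is a gradient,
\[
\mathcal R(\varphi)=\int\big[\nu\nabla b:\nabla\varphi+(U\cdot\nabla b)\cdot\varphi\big]+\int(b\cdot\nabla U+b\cdot\nabla b-\nu\Delta U)\cdot\varphi .
\]
By Lemma \ref{lem:bl} and \eqref{hardy}, $|\mathcal R(\varphi)|\le C_2\nu\|\varphi\|_\nu$.

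Let $\mathcal K=\{z\in\V:\|z\|_\nu\le\varepsilon\nu^{3/4}\}$. This set is convex and compact in $L^4$. For $z\in\mathcal K$, formula \eqref{cons} shows that $v\mapsto\B_z(v,\cdot)$ is a compact perturbation of the Stokes operator from $\V$ to $\V'$. It is injective by \eqref{unif}, hence invertible. So there is a unique $v=\mathcal F(z)$ with $\B_z(v,\cdot)=-\mathcal R$, and
\begin{equation}\label{vb}
\|\mathcal F(z)\|_\nu\le C_0C_2\nu .
\end{equation}
After decreasing $\nu_0$, we have $C_0C_2\nu\le\varepsilon\nu^{3/4}$, so $\mathcal F$ maps $\mathcal K$ into itself.

If $z_k\to z$ in $L^4$, every weak limit point of $\mathcal F(z_k)$ in $\V$ solves the equation with drift $z$. It therefore equals $\mathcal F(z)$, and $\mathcal F$ is continuous in $L^4$. Schauder's theorem gives $v=\mathcal F(v)$, and $u^\nu=V+v$ solves \eqref{NS}.

We have $u^\nu-U-b_0=v+r$, so \eqref{rate} follows from \eqref{vb} and \eqref{blp}. To prove \eqref{diss}, note that $\|b_0\|\le C\nu^{1/2}$, $\|\nabla b_0\|\le C\nu^{-1/2}$ and $\|\nabla b_0\|_{L^1}\le C$. Together with \eqref{rate}, these bounds give the first inequality, and also
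\[
\nu\|\nabla u^\nu\|^2=\nu\|\nabla b_0\|^2+O(\nu)=\int_{\Gp}\int_0^\infty\frac{\lambda^2|s|^2}{\nu}e^{-2\lambda t/\nu}\,dt\,dy+O(\nu)=\frac12\int_{\Gp}\lambda|s|^2+O(\nu).\qed
\]

\subsection{Proof of Theorem \ref{thm:cone}}
A field $u$ solves \eqref{NS} with data $(\nu,a)$ if and only if $u/F$ solves it with data $(\nu/F,a/F)$. We may therefore take $F=1$. Proposition \ref{prop:euler} gives a solution $U$ of \eqref{GR} with $\|U-U_0\|_{2,\alpha}\le C_1\delta$. Since $U_0$ is normal on $\Gp$, we have
\[
|s|\le|\at|+C\delta\le(1+\theta)\lambda
\]
for small $\delta$. By Proposition \ref{prop:nd}, $U_0$ is a nondegenerate through-flow. Apply Theorem \ref{thm:limit} with $U_*=U_0$, with $(1+\theta)/2$ in place of $\theta$, and with a larger $M$. The result follows, with $R_0=1/\nu_0$.\qed

\subsection{Proof of Theorem \ref{thm:all}}
Again take $F=1$, and put $R=1/\nu$. Define $\mathcal L_R:\V\to\V'$ by
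\[
\mathcal L_Rv=-\Delta v+R\,(U_0\cdot\nabla v+v\cdot\nabla U_0).
\]
Let $\mathcal E$ be the set of $R\ge0$ for which $\mathcal L_R$ is not invertible. The second term is compact, so $\mathcal E$ is locally finite and does not contain $0$. Proposition \ref{prop:unif}, with $U=U_*=U_0$, $a=U_0$ and $z=0$, shows that $\mathcal E$ is bounded. Hence $\mathcal E$ is finite.

Theorem \ref{thm:cone} covers the range $R\ge R_0$. On the compact set $J\cap[0,R_0]$ the inverses $\mathcal L_R^{-1}$ are uniformly bounded, and we argue as in \cite{FM}. Let $A$ be a divergence free extension of $a-U_0$ with $\|A\|_{H^1}\le C\delta$. Then $u=U_0+A+v$ is a solution if, in $\V'$,
\[
\mathcal L_Rv=\Delta A-R\big(U_0\cdot\nabla A+A\cdot\nabla U_0+(A+v)\cdot\nabla(A+v)\big).
\]
For small $\delta$, the contraction principle solves this equation in a ball of radius $C\delta$ in $\V$.

It remains to prove that $\mathcal E=\emptyset$ in a spherical shell, which is regular by Theorem \ref{thm:reg}. (Radial flows in a planar annulus are studied in \cite{FMO}.) Here $U_0=\kappa x/r^3$, with $r=|x|$ and $\kappa\ne0$. Let $\mathcal L_Rv=0$. Then $v$ is smooth, and $\omega=\curl v$ solves
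\begin{equation}\label{vort}
-\nu\Delta\omega+U_0\cdot\nabla\omega-\omega\cdot\nabla U_0=0 .
\end{equation}
Taking the scalar product with $x$, we find that $f=r\,x\cdot\omega$ satisfies
\[
-\nu\big(\partial_r^2f+r^{-2}\Delta_{S^2}f\big)+\kappa r^{-2}\partial_rf=0 .
\]
Since $v=0$ on $\partial\Omega$, also $f=0$ on $\partial\Omega$. The maximum principle gives $f=0$.

Thus $\omega$ is tangent to the spheres and divergence free. It has an expansion in terms $g(r)\,x\times\nabla Y$, where $Y$ runs over a real orthonormal basis of spherical harmonics of degrees $\ell\ge1$. By \eqref{vort}, the function $G=g/r$ solves
\[
-\nu\Big(G''+\frac4rG'-\frac{\ell(\ell+1)-2}{r^2}\,G\Big)+\frac{\kappa}{r^2}G'=0 .
\]
The maximum principle applies, since $\ell(\ell+1)\ge2$. So either $g\equiv0$, or $g$ has at most one zero.

We now use the boundary conditions, in the form of integral constraints on the vorticity. If $\mathcal P$ is harmonic, then $\curl(x\times\nabla\mathcal P)=-\nabla(\mathcal P+x\cdot\nabla\mathcal P)$. Hence $\int\omega\cdot(x\times\nabla\mathcal P)=0$. Choosing $\mathcal P=r^\ell Y$ and $\mathcal P=r^{-\ell-1}Y$, we obtain
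\[
\int_{r_1}^{r_2}g(r)\,r^{1-\ell}\big(r^{2\ell+1}-r_*^{2\ell+1}\big)\,dr=0\qquad\text{for every }r_*>0 .
\]
Let $r_*$ be the point where $g$ changes sign, or $r_*=r_1$ if there is none. The integrand then has one sign, so $g\equiv0$. Hence $\omega=0$, and $v=0$.\qed

\appendix
\section{Complementary results on regular shells}\label{app}

We prove Theorem \ref{thm:reg}, using the criterion in Proposition \ref{prop:T0}.

\subsection{Spherical shells and the slab}
Let $\Omega$ be a spherical shell, and let $T_0h=0$. In \eqref{dual} take $\Psi=f(r)Y$, with $Y$ a spherical harmonic of degree $\ell\ge1$. The function $f$ solves $(r^2f')'=\ell(\ell+1)f$, with $f=1$ and $f'=0$ on the outlet. It follows that $f\ge1$, and that $f'$ has a strict sign away from the outlet. Also, $\tau_0$ is radial, with $\tau_0'=r^2/\kappa$. Therefore \eqref{dual} gives
\[
\Big(\int_{S^2}hY\Big)\int_{r_1}^{r_2}f'(r)\,r^4\,dr=0 .
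\]
The second factor is not zero, so $h$ is orthogonal to every such $Y$. Hence $h$ is constant. In the slab, with $\Gm=\{x_3=0\}$, the same argument applies with $\Psi=\cosh(|k|(L-x_3))\,e^{i(k_1x_1+k_2x_2)}$ and $k\in\mathbb Z^2\setminus\{0\}$. This proves (i).

\subsection{Thin shells}
The domain $\Omega_\beta$ is a shell, with outlet $\Gamma_\beta=\{\Phi=\beta\}$ and harmonic field $U_0/\beta$. Let $v\in C^{2,\alpha}$ solve \eqref{LGR} in $\Omega_\beta$, with $U=U_0$. In this subsection norms are taken over $\Omega_\beta$, and constants do not depend on $\beta$. Multiplying the equation by $v$, we get
\begin{equation}\label{out}
\|v\|_{L^2(\Gamma_\beta)}\le C\|v\| .
\end{equation}
Let $\nabla q$ be the orthogonal projection of $(\beta-\Phi)v$ onto gradients. Then $\Delta q=-U_0\cdot v$, $\partial_nq=0$ and $\|\nabla q\|\le\beta\|v\|$.

Put $t=\|\nabla q\|^2_{L^2(\partial\Omega_\beta)}$. The divergence theorem, applied to $(2\Phi/\beta-1)|\nabla q|^2U_0$, gives
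\[
t\le C\beta^{-1}\|\nabla q\|^2+C\|\nabla q\|\|\nabla^2q\| .
\]
Since $\partial_nq=0$ and the curvatures of the level sets are bounded, two integrations by parts give $\|\nabla^2q\|^2\le\|\Delta q\|^2+Ct$. Combining the two inequalities, we find that $t\le C\beta\|v\|^2$.

Now multiply \eqref{LGR} by $(\beta-\Phi)v-\nabla q$. This field is divergence free and tangent to the boundary, so the pressure drops out. We have
\[
\int(U_0\cdot\nabla v)\cdot(\beta-\Phi)v=\frac12\int|U_0|^2|v|^2 .
\]
As in Step 3 of Proposition \ref{prop:gard},
\[
\int(U_0\cdot\nabla v)\cdot\nabla q=\int_{\Gamma_\beta}|U_0|\,v\cdot\nabla q+\int(v\cdot\nabla U_0)\cdot\nabla q .
\]
The terms containing $\nabla U_0$ are $O(\beta\|v\|^2)$. By \eqref{out} and the bound for $t$, the boundary term is $O(\beta^{1/2}\|v\|^2)$. Thus $\|v\|^2\le C\beta^{1/2}\|v\|^2$, and $v=0$ when $\beta$ is small.

\subsection{Analytic dependence on the outlet}
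Let $T^\beta$ be the operator of Section \ref{sec:lin} for $\Omega_\beta$, defined with the field $U_0$. This normalization only multiplies the operator by a constant. By Proposition \ref{prop:T0}, $T^\beta$ is Fredholm of index zero on the fixed space $C_0^{2,\alpha}(\Gm)$. It is invertible there exactly when $\Omega_\beta$ is regular. We show that it depends analytically on $\beta\in(0,1)$.

Fix $\beta_0\in(0,1)$. Let $\Theta_t$ be the flow of $U_0/|U_0|^2$, which is real analytic inside $\Omega$. Let $\gamma$ be a smooth function equal to $0$ near $0$ and to $1$ near $\beta_0$. For $\beta$ near $\beta_0$, set
\[
t_\beta(x)=(\beta-\beta_0)\gamma(\Phi(x)),\qquad\eta_\beta(x)=\Theta_{t_\beta(x)}(x).
\]
Then $\eta_\beta$ is a diffeomorphism from $\overline{\Omega}_{\beta_0}$ to $\overline\Omega_\beta$. It preserves each streamline and is the identity near $\Gm$. Hence $H\circ\eta_\beta=H$, and
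\[
\tau_\beta:=\tau_0\circ\eta_\beta=\tau_0+\int_0^{t_\beta}|U_0|^{-2}\circ\Theta_t\,dt .
\]
The function $t_\beta$ is supported in a compact subset of $\Omega$. So $\eta_\beta$ and $\tau_\beta$ are analytic functions of $\beta$ with values in $C^k(\overline\Omega_{\beta_0})$, for every $k$.

Let $\mathsf A_\beta=(\det D\eta_\beta)D\eta_\beta^{-1}D\eta_\beta^{-T}$. The function $\widetilde\Pi=\Pi\circ\eta_\beta$ solves the following problem in the fixed domain $\Omega_{\beta_0}$:
\[
\dv\big(\mathsf A_\beta(\nabla\widetilde\Pi+H\nabla\tau_\beta)\big)=0,\qquad\widetilde\Pi|_{\Gm}=0,\qquad\mathsf A_\beta(\nabla\widetilde\Pi+H\nabla\tau_\beta)\cdot n|_{\Gamma_{\beta_0}}=0 .
\]
This problem is uniquely solvable in $C^{3,\alpha}$, and its coefficients are analytic in $\beta$. Hence $T^\beta h=(\nabla\widetilde\Pi+H\nabla\tau_\beta)\cdot n|_{\Gm}$ is analytic in the operator norm.

By the analytic Fredholm theorem, an analytic family of Fredholm operators of index zero on an interval is either nowhere invertible, or invertible outside a discrete set. The previous subsection excludes the first alternative. This proves (ii).\qed

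\end{document}
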